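\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\fn}{\mathfrak n}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Strong Spatial Mixing Implies the Absence of Zeros of Partition Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gamarnik and Regts showed that the absence of complex zeros of a partition function implies correlation decay, and both raised the question of the converse. We prove the converse for every permissive spin system, with any number of spins. If the system has exponential Strong Spatial Mixing (SSM) on the graphs of maximum degree at most $\Delta$, then its partition function has no zeros in a complex neighborhood of the weights, uniformly in the graph and the boundary condition. The same holds within any hereditary class closed under adding bridges, such as planar, bipartite or triangle-free graphs. It follows that SSM and zero-freeness are equivalent along Barvinok's interpolation segment, and that SSM on trees implies zero-freeness on graphs of large girth.

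The proof shows that SSM improves itself. The total influence on all vertices beyond distance $R$, of which there may be exponentially many, decays at the same exponential rate as the influence on a single vertex.
\end{abstract}

\section{Introduction}

Two methods account for most deterministic algorithms for approximating partition functions. The correlation decay method of Weitz~\cite{Wei} requires that distant boundary conditions have little effect on a marginal. The interpolation method of Barvinok~\cite{Bar}, made polynomial on bounded degree graphs by Patel and Regts~\cite{PaR}, requires a region of complex parameters in which the partition function does not vanish. The two methods often stop at the same threshold. For the hard-core model, both stop at the uniqueness threshold of the regular tree~\cite{Wei,PeR}.

Gamarnik~\cite{Gam} proposed that this agreement has a general explanation, and proved that the validity of the interpolation method implies an asymptotic form of Strong Spatial Mixing (SSM). Regts~\cite{Reg} obtained SSM with an exponential rate. Both papers raise the opposite implication. Regts poses it as a question for the hard-core model on an arbitrary family of bounded degree graphs, and notes that it is of equal interest for other models. See also~\cite{SY}.

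On $\mathbb Z^d$ this implication is part of the theory of Dobrushin and Shlosman~\cite{DS}. Their argument uses the fact that exponential decay beats the growth of spheres. In a graph of degree $\Delta$, an influence of $\rho^R$ on each vertex at distance $R$ may add up to $((\Delta-1)\rho)^R$, and the argument fails. The known results for such graphs start from more than SSM:
\begin{itemize}
\item Liu, Sinclair and Srivastava~\cite{LSS} and Shao and Sun~\cite{SSu} start from a contracting recursion for the marginals.
\item Peters, Regts and Reppekus~\cite{PRR} start from a property they call very strong spatial mixing, for the hard-core model.
\item Shao and Shi~\cite{SSh} start from coupling independence, a bound on the total number of disagreements caused by changing one spin. They treat Potts and Holant models, and report independent work of Liu, Wang, Yin, Yoshida, Yu and Zhang on positive spin systems.
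\end{itemize}
With three or more spins there is the further difficulty that Weitz's reduction to trees is not available~\cite{LMP}.

We show that no additional hypothesis is needed. Our main result, Theorem~\ref{thm:main}, says that exponential SSM implies zero-freeness for every permissive spin system, on the class of all graphs of maximum degree at most $\Delta$. More generally, it applies to every hereditary class which is closed under joining two graphs by a bridge, and its conclusion extends to graphs which belong to the class only locally. Corollary~\ref{coro:equiv} combines this with the direction of Gamarnik and Regts: on these classes the two properties are equivalent along the interpolation segment. We do not answer Regts's question for families that lack the closure property.

The idea is as follows. SSM bounds the effect of one large change of the boundary condition, while zero-freeness is governed by the sum of the effects of many small changes. Suppose this sum were large in some graph. Then the graph would act as an amplifier: a weak signal fed into many distant leaves would reach the root with little loss. By stacking such graphs in a tree we would transmit information faster than SSM allows.

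Two obstacles stand in the way. First, the influential vertices may have full degree, so nothing can be attached to them. We handle this by writing the Gibbs measure as a mixture of Gibbs measures on smaller graphs, in which attachment points occur at random. Second, the output of one amplifier may point in a direction that the next one ignores. Here we use that a graph can be read backwards. This makes a certain algebra of transfer matrices closed under transposition, and hence semisimple.

Several ingredients come from earlier work. Recursive couplings go back to Goldberg, Martin and Paterson~\cite{GMP}. Revealing a sphere in random order, at the price of a harmonic sum, is an idea of Chen, Feng, Guo, Zhang and Zou~\cite{CFGZZ}, who build on~\cite{CLMM}. Our mixtures are in the spirit of the field dynamics~\cite{CFYZ} and of localization schemes~\cite{CE}. The last step, from couplings to zeros, adapts the separator induction of Shao and Shi~\cite{SSh}. The new part is the passage from SSM to couplings. All steps are proved in full.

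Section~\ref{sec:model} introduces the model. Section~\ref{sec:main} states the main result and derives the equivalence. Section~\ref{sec:prelim} contains preliminary results, and Section~\ref{sec:proof} the proof of the main result.

We write $[q]=\{1,\dots,q\}$. The graph distance is $d(u,v)$, and $B(v,r)$ is the ball of radius $r$ around $v$. For a vector or a matrix, $|\cdot|$ is the sum of the absolute values of the entries. The Euclidean norm is $\|\cdot\|$. A function of the spins is \emph{Lipschitz} if changing one spin changes its value by at most $1$.

\section{Spin systems and the interpolation method}\label{sec:model}

Fix integers $q,\Delta\ge2$, a symmetric nonnegative $q\times q$ matrix $A$, and a positive vector $\lambda\in\R^q$. We assume throughout that the system is \emph{permissive}: for all $c_1,\dots,c_\Delta\in[q]$ there is $a\in[q]$ with $\prod_i A(a,c_i)>0$.

Let $G=(V,E)$ have maximum degree at most $\Delta$. A \emph{boundary condition} is a map $\tau:\Lambda\to[q]$ with $\Lambda\subset V$. Vertices in $\Lambda$ are pinned and the others are free. Let $w$ be a collection of complex weights, consisting of a vector $\lambda^v$ for each vertex and a matrix $A^{uv}$ for each (arbitrarily oriented) edge. Define
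\[
Z^\tau_w(G)=\sum_{\sigma:V\to[q],\ \sigma|_\Lambda=\tau}\ \prod_{v\notin\Lambda}\lambda^v(\sigma_v)\prod_{uv\in E,\ \{u,v\}\not\subset\Lambda}A^{uv}(\sigma_u,\sigma_v).
\]
When all weights equal $\lambda$ and $A$ we write $Z^\tau(G)$. This number is positive, by greedy assignment. The corresponding Gibbs measure is $\mu^\tau$, and its marginal at $v$ is $\mu^\tau_v$.

\subsection{Examples}

Permissive systems include all systems with a positive matrix $A$, such as the Ising and Potts models. They also include the hard-core and Widom--Rowlinson models, and proper $q$-colorings with $q\ge\Delta+1$.

A class $\cG$ of finite graphs of maximum degree at most $\Delta$, containing a nonempty graph, is \emph{bridge-closed} if:
\begin{itemize}
\item it is closed under taking induced subgraphs;
\item whenever $G_1,G_2\in\cG$ are disjoint and $v_i\in V(G_i)$ has degree less than $\Delta$, the union of $G_1$, $G_2$ and the edge $v_1v_2$ is in $\cG$.
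\end{itemize}
The class of all graphs of maximum degree at most $\Delta$ is bridge-closed. So are its subclasses of forests, planar graphs, bipartite graphs and triangle-free graphs.

Let $\cG_D\supset\cG$ be the class of graphs of maximum degree at most $\Delta$ in which every ball of radius $D$ induces a graph in $\cG$. It is closed under induced subgraphs. If $\cG$ is the class of forests, then $\cG_D$ contains all such graphs of girth at least $2D+2$.

\subsection{Interpolation method}

We say that $(A,\lambda)$ is \emph{zero-free} on a class of graphs if there is $\delta>0$ such that $Z^\tau_w(G)\neq0$ for every $G$ in the class, every $\tau$, and all complex weights $w$ whose entries are within $\delta$ of the corresponding entries of $A$ and $\lambda$.

The Type II interpolation of~\cite{Gam} is
\[
A(z)=J+z(A-J),
\]
where $J$ is the all-ones matrix. The system $(A(z),\lambda)$ is permissive for every $z\in[0,1]$. If it is zero-free for every such $z$, then by compactness the partition function has no zeros for $z$ in a fixed complex neighborhood of $[0,1]$. This is what the algorithms of~\cite{Bar,PaR} require.

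\section{Strong Spatial Mixing and the main result}\label{sec:main}

The system has \emph{SSM on $\cG$ with rate $\rho\in(0,1)$} if there is $C_0$ such that
\begin{equation}\label{eq:ssm}
|\mu^\tau_v-\mu^{\tau'}_v|\le C_0\,\rho^{\,d(v,\{u:\ \tau_u\ne\tau'_u\})}
\end{equation}
for all $G\in\cG$, all $\tau,\tau':\Lambda\to[q]$ and all $v\notin\Lambda$. We will use this hypothesis only when $\Lambda$ is an independent set. In that case every $\tau$ extends to a configuration of positive weight.

\begin{theorem}\label{thm:main}
Suppose a permissive system $(A,\lambda)$ has SSM with rate $\rho$ on a bridge-closed class $\cG$.
\begin{enumerate}
\item[(i)] For every $\rho'\in(\rho,1)$ there is $C$ with the following property. Let $G\in\cG$, let $\tau,\tau'$ differ at a single vertex $p$, and let $R\ge0$. Then there is a coupling $(\sigma,\sigma')$ of $\mu^\tau$ and $\mu^{\tau'}$ with
\[
\E\,\#\{u:\ d(u,p)\ge R,\ \sigma_u\neq\sigma'_u\}\le C\rho'^{\,R}.
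\]
\item[(ii)] The system is zero-free on $\cG$, and in fact on $\cG_D$ for some $D$.
\end{enumerate}
\end{theorem}

No relation between $\rho$ and $\Delta$ is assumed. Taking $\cG$ to be the class of forests, we see that SSM on trees alone implies zero-freeness on graphs of large girth. In the work on colorings of such graphs~\cite{CLMM}, the decay of total influence on trees had to be established in addition to SSM. Part (i) shows that it is automatic.

\begin{coro}\label{coro:equiv}
Let $(A,\lambda)$ be permissive and let $\cG$ be bridge-closed. The following are equivalent.
\begin{enumerate}
\item[(a)] For every $z\in[0,1]$, the system $(A(z),\lambda)$ has SSM on $\cG$ with some rate.
\item[(b)] For every $z\in[0,1]$, the system $(A(z),\lambda)$ is zero-free on $\cG$.
\end{enumerate}
\end{coro}

\begin{proof}[Proof, assuming Theorem~\ref{thm:main}]
The theorem gives (a)$\Rightarrow$(b). The converse is the argument of Gamarnik and Regts~\cite{Gam,Reg}, which we recall.

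By compactness there are an open rectangle $\Omega\supset[0,1]$ and $\delta>0$ such that $Z^\tau_w(G)\ne0$ for all weights within $\delta$ of $(A(z),\lambda)$, for any $z\in\Omega$. Thus the marginal $\mu^\tau_v(a;z)$ is holomorphic on $\Omega$. Adding $t$ to $\lambda^v(a)$ multiplies the partition function by $1+t\mu^\tau_v(a;z)/\lambda_a$. This is nonzero for $|t|\le\delta$, so $|\mu^\tau_v(a;z)|\le\lambda_a/\delta$.

Let $d$ be the distance in~\eqref{eq:ssm}, and give each edge its own variable $z_e$. If fewer than $d$ of these variables are nonzero, the marginals at $v$ under $\tau$ and $\tau'$ coincide. Hence their Taylor series at the origin agree in all degrees below $d$. Let $\psi$ map $\Omega$ conformally onto the unit disc, with $\psi(0)=0$. The Schwarz lemma gives
\[
|\mu^\tau_v(a;z)-\mu^{\tau'}_v(a;z)|\le (2\lambda_a/\delta)\,|\psi(z)|^d .
\]
Since $\max_{[0,1]}|\psi|<1$, this proves (a).
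\end{proof}

\section{Some preliminary results}\label{sec:prelim}

From now on the hypotheses of Theorem~\ref{thm:main} are in force. Rescaling, we assume that the entries of $A$ are at most $1$. The letters $c,C$ denote positive constants that may change from line to line. They may depend on $A,\lambda,\Delta,\cG,C_0,\rho$ and on the parameter $\varepsilon$ of Section~\ref{sec:proof}, but not on any graph or radius.

\subsection{Instances, sources and gadgets}

Let $A_1,\dots,A_q$ be the columns of $A$. A \emph{message} is a convex combination of these columns. It is \emph{pure} if it is one of the columns.

An \emph{instance} $I$ is a graph $H$ of maximum degree at most $\Delta$ in which each vertex $v$ has $\Delta-\deg v$ \emph{slots}. A slot is empty, holds a message, or is marked as a \emph{terminal}. Put
\[
Z(I)=\sum_{\sigma:V(H)\to[q]}\ \prod_v\Big(\lambda_{\sigma_v}\prod_{m\text{ at }v}m(\sigma_v)\Big)\prod_{uv\in E(H)}A(\sigma_u,\sigma_v).
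\]
A boundary condition on $G$ gives an instance on $G-\Lambda$ with pure messages. Conversely, a pure message can be represented by a pinned leaf.

\begin{lemma}\label{lem:local}
We have $Z(I)>0$. Deleting a vertex, or inserting, removing or changing a message, multiplies $Z(I)$ by a factor in $[c,C]$.
\end{lemma}

\begin{proof}
By linearity we may take all messages pure. Fix the spins of all vertices other than $v$. Summing the factors that involve $v$ gives $\sum_a\lambda_a\prod_iA(a,c_i)$, with at most $\Delta$ terms in the product. By permissiveness this lies in $[c,C]$. Hence $Z(I)/Z(I-v)\in[c,C]$, whichever messages $v$ holds.
\end{proof}

An instance with one terminal is \emph{rooted}, and its root is the vertex holding the terminal. Let $I^a$ be the instance with $A_a$ placed in the terminal, and let $\mu_I^a$ be its Gibbs measure. Define
\[
x(I)(a)=\sqrt{\lambda_a}\,Z(I^a),\qquad F(I)=x(I)/|x(I)|.
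\]
For an instance with two terminals, called output and input, define similarly
\[
T(I)(a,b)=\sqrt{\lambda_a\lambda_b}\,Z(I^{a,b}).
\]
By Lemma~\ref{lem:local}, the entries of $x(I)$ are positive and within a constant factor of each other. The same holds for $T(I)$.

An instance is \emph{plain} if its graph is in $\cG$ and its messages are pure. A \emph{source} is a plain instance with one terminal, and a \emph{gadget} is a plain instance with two. We denote them by their vectors and matrices.

To \emph{join} two slots of disjoint instances, add a new vertex adjacent to the two vertices holding them. Since $\cG$ is bridge-closed, joining preserves plainness. Joining the input of a gadget $T$ to a source $x$ gives the source $Tx$. Joining it to the output of a gadget $T'$ gives the gadget $TT'$. Exchanging input and output gives the transpose $T^{\mathsf t}$.

Joining any slot to a source $x$ and summing over the new spins has the effect, up to a scalar, of the message
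\[
m_x\propto\sum_b\sqrt{\lambda_b}\,x(b)A_b .
\]
For a finite set $\cM$ of sources, an \emph{$\cM$-instance} is an instance in which every message is pure or equals $m_x$ for some $x\in\cM$. If its graph is in $\cG$, we can \emph{expand} it into a plain instance by replacing each $m_x$ with a copy of $x$. This changes neither the distances nor the Gibbs measure on the original vertices. It multiplies $x(I)$ or $T(I)$ by a scalar.

\subsection{Signals}

Let $\wedge^2\R^q$ have the orthonormal basis $e_a\wedge e_b$, $a<b$. A matrix $T$ acts on it by $(\wedge^2T)(x\wedge y)=Tx\wedge Ty$. This action respects products and transposes. We write
\[
\widehat T=\wedge^2T/|T|^2 .
\]

A \emph{signal of depth $D$} is a pair $(x,y)$ of sources on the same graph, which differ only in the values of messages at distance at least $D$ from the root. Its \emph{bivector} is $s=x\wedge y/(|x||y|)$. Represent the messages by pinned leaves and the terminal by a free leaf. The marginal at this leaf is proportional to $\sqrt{\lambda_a}\,x(a)$, respectively $\sqrt{\lambda_a}\,y(a)$. So SSM gives
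\begin{equation}\label{eq:signal}
\|s\|\le\Big|\frac{x}{|x|}-\frac{y}{|y|}\Big|\le C\rho^D .
\end{equation}

Let $\mathcal B$ be the linear span of the operators $\wedge^2T$, over all gadgets $T$. It is closed under products and transposes. Therefore the orthogonal complement of a $\mathcal B$-invariant subspace is invariant, and there is an orthogonal decomposition
\[
\wedge^2\R^q=\Sigma_0\oplus\Sigma_1\oplus\dots\oplus\Sigma_{j_0}.
\]
Here $\Sigma_0$ is the common kernel of $\mathcal B$, and each $\Sigma_j$ with $j\ge1$ is a minimal nonzero invariant subspace. Write $s_j$ for the component of $s$ in $\Sigma_j$. For a signal with bivector $s$, we call $\|s_j\|$ its \emph{$j$-amplitude}.

Fix gadgets $Y_1,\dots,Y_{l_0}$ such that the operators $\wedge^2Y_l$ span $\mathcal B$. For a seminorm $\fn$ on $\wedge^2\R^q$, put $\|\fn\|=\sum_{a<b}\fn(e_a\wedge e_b)$.

\begin{lemma}\label{lem:algebra}
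\begin{enumerate}
\item[(a)] Let $\fn$ be a nonzero seminorm that vanishes on $\Sigma_0$. There is $j\ge1$ such that, for every $s\in\Sigma_j$,
\[
\max_l\fn(\widehat Y_ls)\ge c\,\|\fn\|\,\|s\| .
\]
\item[(b)] There is $\theta\in(0,1)$ such that, for all $j\ge1$ and $D\ge1$, some signal of depth $D$ has $j$-amplitude at least $\theta^D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) There are $j\ge1$ and a unit vector $s^*\in\Sigma_j$ with $\fn(s^*)\ge c\|\fn\|$. For a unit vector $s\in\Sigma_j$, the space $\mathcal Bs$ is nonzero and invariant, so it equals $\Sigma_j$. Thus $s^*=\sum_l\beta_l\widehat Y_ls$ for some real $\beta_l$. By compactness of the unit sphere, the $\beta_l$ can be bounded independently of $s$ and $s^*$. The triangle inequality gives the claim.

(b) Choose a gadget $T$ such that $\wedge^2T$ is nonzero on $\Sigma_j$, and let $S=T^{\mathsf t}T$. The operator $\wedge^2S$ is positive semidefinite and has a unit eigenvector $\varphi\in\Sigma_j$ with eigenvalue $\beta>0$. Choose $a<b$ with $|\langle\varphi,e_a\wedge e_b\rangle|\ge1/q$. The terminals of the gadget $S^D$ are at distance at least $D$. Placing $A_a$ or $A_b$ in its input gives a signal of depth $D$, with vectors proportional to $S^De_a$ and $S^De_b$. Its $j$-amplitude is at least $(\beta/|S|^2)^D/q$.
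\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix $\varepsilon\in(0,1/4)$ and an integer $K\ge1$ with $\rho^{\varepsilon K}\le\rho\Delta^{-2}$. Let $R$ be a large integer, and put
\[
\gamma=\rho^{\varepsilon R}\le\tfrac12,\qquad N=\Delta^{R+2K+3}.
\]
A ball of radius $R+2K+2$ has at most $N$ vertices. Throughout, $\cM$ is a set of at most $j_0l_0$ sources. The constants $c,C$ do not depend on $R$ or $\cM$.

\subsection{A random deletion process}

Let $I$ be a rooted $\cM$-instance with root $v$, and let $u$ be a vertex with $d(u,v)\ge R+K+1$. For $0\le k\le K$, let $B_k=B(u,k)$ and let $\partial_k$ be the set of edges leaving $B_k$.

A \emph{$k$-filling} $\pi$ assigns a message to each edge of $\partial_k$. The instance $I[\pi]$ is obtained by deleting $B_k$ and placing these messages in the vacated slots. The filling is \emph{pure} if all its messages are pure. It is a \emph{port filling of type $x\in\cM$} if one designated edge gets $m_x$ and all other edges get pure messages. The slot of the designated edge is the \emph{port}.

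We write $I=\sum_oc_oI_o$ if, for each assignment of spins outside $B_K$, the total weight of its extensions satisfies this identity. Summing over the spins in $B_k$ shows:
\begin{equation}\label{eq:pure}
\parbox{0.8\textwidth}{$I$, and $I[\pi']$ for any $k'$-filling $\pi'$ with $k'\le k$, are nonnegative combinations of the instances $I[\pi]$ with $\pi$ a pure $k$-filling.}
\end{equation}

For $k<K$ we need a second identity. Let $y$ assign spins to $B_{k+1}\setminus B_k$. Let $Q_k(y)$ be the sum, over the spins in $B_k$, of the product of all factors involving $B_k$. By Lemma~\ref{lem:local}, $c\le Q_k(y)\le C$.

A port $k$-filling $\pi$ replaces $Q_k$ by the product $Q_\pi(y)\le1$ of its messages. Let $\eta_k\ge c$ be $\min Q_k$ divided by the number of port $k$-fillings. Then $Q_k-\eta_k\sum_\pi Q_\pi\ge0$. Expanding this remainder over the values of $y$ gives
\begin{equation}\label{eq:branch}
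I=\eta_k\sum_{\pi\text{ port $k$-filling}}I[\pi]\ +\ \sum_{\pi\text{ pure $(k+1)$-filling}}c_\pi I[\pi],\qquad c_\pi\ge0 .
\end{equation}
If there are no port $k$-fillings, the first sum is omitted.

Now take the convex combination of identities that gives weight $\gamma^{k+1}$ to~\eqref{eq:branch}, for $0\le k<K$, and the remaining weight to the expansion of $I$ in pure $0$-fillings. Write the result as $I=\sum_oc_oI_o$. The coefficients depend only on $B_K$, its messages, and $\partial_K$.

A \emph{step at $u$} replaces $I$ by $I_o$ with probability
\[
P(o)=c_o\,|x(I_o)|/|x(I)| .
\]
Every outcome is a rooted $\cM$-instance in which $u$ has been deleted. By construction and Lemma~\ref{lem:local}:
\begin{itemize}
\item[(P1)] the outcome is a $k$-filling with probability at most $2\gamma^k$;
\item[(P2)] for $k<K$, each port $k$-filling occurs with probability at least $c\gamma^{k+1}$.
\end{itemize}

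Call $\beta$ a \emph{blank $k$-filling} if it puts pure messages on all edges of $\partial_k$ but one, and makes the slot of that edge an input terminal. Let $T_\beta$ be the matrix of the resulting instance. Define the seminorm
\[
\fn_{I,u}(s)=\sum_{k<K}\gamma^{k+1}\sum_{\beta\text{ blank $k$-filling}}\|\widehat T_\beta s\| .
\]

\begin{lemma}\label{lem:step}
A step at $u$ satisfies $\E|F(I_o)-F(I)|\le4\gamma^K+C\gamma^{-1}\|\fn_{I,u}\|$.
\end{lemma}

\begin{proof}
Let $\iota_k\le2$ be the $\ell_1$-diameter of the set of vectors $F(I[\pi])$, over pure $k$-fillings $\pi$. By~\eqref{eq:pure}, the convex hull of this set contains $F(I)$, and it contains $F(I_o)$ when $o$ is a $k$-filling. By (P1), the expectation is at most $\sum_{k\le K}2\gamma^k\iota_k$.

Let $k<K$. If two pure $k$-fillings differ on one edge, their vectors $F,F'$ are two normalized columns $a,b$ of some $T_\beta$. Each column has sum at least $c|T_\beta|$. Also $F(i)-F'(i)=\sum_{i'}\big(F(i)F'(i')-F(i')F'(i)\big)$. Hence
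\[
|F-F'|\le C\|F\wedge F'\|\le C\|\widehat T_\beta(e_a\wedge e_b)\| .
\]
Changing one edge at a time gives $\iota_k\le C\sum_\beta\sum_{a<b}\|\widehat T_\beta(e_a\wedge e_b)\|$. The lemma follows by summing over $k$.
\end{proof}

The \emph{sites} of $I$ are the vertices at distance exactly $R+K+1$ from $v$. Partition them into at most $\Delta^{2K+3}$ groups, so that sites in the same group are at distance more than $2K+2$. A greedy choice achieves this.

The \emph{deletion process} has one round for each group. In a round, we perform a step at each site of the group that has not already been deleted, in an independent uniformly random order. Balls are taken in the current graph. Let $I=I_0,I_1,\dots$ be the resulting instances. There are at most $N$ steps. Define
\[
\Theta(I)=\E\sum_t|F(I_{t+1})-F(I_t)|,
\]
maximized over the allowed partitions.

We record two properties of the process. First, it changes only vertices whose original distance from $v$ is between $R$ and $R+2K+2$, and at the end all sites have been deleted.

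Second, \emph{steps in the same round commute}. The balls of radius $K+1$ around the sites of a group are disjoint, so a step at one site does not change the coefficients $c_o$ at another. Suppose the round starts from $I'$ and steps are performed at a set $U$ of sites. Then the probability of the outcomes $(o_u)_{u\in U}$ is $\prod_uc_{o_u}$ times $|x(\cdot)|/|x(I')|$, evaluated at the resulting instance. This does not depend on the order. We denote the resulting random instance by $I'[U]$.

\subsection{Small $\Theta$ gives a coupling}

Let $\mathcal H$ be $\cG$ or $\cG_D$. Let $W_n$ be the supremum of $|\mu_I^a(f)-\mu_I^b(f)|$ over rooted $\cM$-instances $I$ with graph in $\mathcal H$ and at most $n$ vertices, spins $a,b$, and Lipschitz functions $f$. Clearly $W_n\le n$.

\begin{lemma}\label{lem:coupling}
Let $I$ be such an instance, with root $v$. If $f$ is Lipschitz and depends only on the spins outside $B(v,R+2K+2)$, then
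\[
|\mu_I^a(f)-\mu_I^b(f)|\le C\,\Theta(I)\,W_{n-1}.
\]
\end{lemma}

\begin{proof}
Run the process with the modified step probabilities
\[
P^a(o)=c_o\,\frac{x(I_o)(a)}{x(I)(a)}=P(o)\,\frac{F(I_o)(a)}{F(I)(a)},
\]
and let $\E^a$ be the corresponding expectation. Then $\mu^a_{I_t}(f)$ is a martingale under $\E^a$, and likewise for $b$.

In the final instance the root is disconnected from the vertices on which $f$ depends, so $\mu^a(f)=\mu^b(f)$ there. Writing $\phi(I')=\mu^b_{I'}(f)$ and telescoping, we get
\[
\mu_I^a(f)-\mu_I^b(f)=\E^a\sum_t\sum_o\big(P^a(o)-P^b(o)\big)\,\phi\big((I_t)_o\big),
\]
where $P^a$ and $P^b$ refer to the step taken from $I_t$.

All entries of $F$ are at least $c$. Therefore
\[
\sum_o|P^a(o)-P^b(o)|\le C\sum_oP(o)\,|F((I_t)_o)-F(I_t)| .
\]
For the same reason, the law of the first $t$ steps under $\E^a$ has density at most $C$ with respect to their law under $\E$.

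By~\eqref{eq:pure}, each $\phi((I_t)_o)$ is a convex combination of the values of $\phi$ at pure $K$-fillings of $I_t$. Two such fillings have at most $n-1$ vertices and differ in at most $\Delta^{K+1}$ pure messages. Changing one pure message changes $\phi$ by at most $W_{n-1}$. So the values $\phi((I_t)_o)$ lie in an interval of length $\Delta^{K+1}W_{n-1}$. Since $\sum_o(P^a(o)-P^b(o))=0$, the lemma follows.
\end{proof}

\subsection{Large $\Theta$ gives an amplifier}

An \emph{amplifier for $x\in\cM$} is a rooted $\cM$-instance with graph in $\cG$, together with at most $N$ marked slots. Each marked slot holds $m_x$ and is at distance at least $R$ from the root. For a marked slot $i$, let $T_i$ be the matrix obtained by turning $i$ into an input terminal. By expansion, $\widehat T_i\in\mathcal B$. The \emph{gain} of the amplifier on $s\in\wedge^2\R^q$ is $\sum_i\|\widehat T_is\|$.

\begin{lemma}\label{lem:amplifier}
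Let $R$ be large. Suppose some rooted $\cM$-instance $I$ with graph in $\cG$ has $\Theta(I)>\rho^{(1-3\varepsilon)R}$. Then there is a seminorm $\fn$ that vanishes on $\Sigma_0$, satisfies
\[
\|\fn\|\ge c\,\rho^{(1-2\varepsilon)R}/R,
\]
and has the following property. For every $x\in\cM$ and every $s$, some amplifier for $x$ has gain at least $c\,\fn(s)$ on $s$.
\end{lemma}

\begin{proof}
Let $I'$ be a possible instance at the start of a round, and let $U$ be a set of sites remaining in that round. Define
\[
\fn_{I',U}=\sum_{u\in U}\E\,\fn_{I'[U\setminus\{u\}],\,u}.
\]
This seminorm vanishes on $\Sigma_0$, because each $\widehat T_\beta$ is in $\mathcal B$. Let $\fn$ be one of these finitely many seminorms with the largest value of $\|\cdot\|$.

The first $m$ sites of a round form a uniformly random $m$-element set $U$, and the $m$-th site is uniform in $U$. By commutation and Lemma~\ref{lem:step}, the $m$-th step contributes at most $4\gamma^K+C\gamma^{-1}\|\fn\|/m$ to $\Theta(I)$. The number of rounds is bounded and $\sum_{m\le N}1/m\le CR$. Hence
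\[
\Theta(I)\le4N\gamma^K+CR\,\gamma^{-1}\|\fn\| .
\]
By the choice of $K$, the first term is at most $C\rho^R\Delta^{-R}$. This gives the lower bound on $\|\fn\|$.

Let $\fn=\fn_{I',U}$. In the random instance $I'[U]$, mark the ports of type $x$ created by the steps at $U$. The result is an amplifier for $x$. For $u\in U$ we may, by commutation, perform the step at $u$ last. If it produces the port filling of type $x$ corresponding to the blank filling $\beta$, then the matrix of that port is $T_\beta$. By (P2), the expected gain on $s$ is therefore at least $c\,\fn(s)$. Some realization attains this value.
\end{proof}

The seminorm $\fn$ is the same for all $x\in\cM$. This is what will allow us to stack amplifiers.

\subsection{Stacking amplifiers}

Fix an integer $K_0$ with $\rho^{K_0}\le\Delta^{-3}$.

\begin{lemma}\label{lem:stack}
For every $\theta_1\in(0,1)$ there is $c_1>0$ such that the following holds for all large $R$. Let $(x,y)$ be a signal of depth $D\ge K_0R$ with bivector $s$, and let $j\ge1$. Suppose an amplifier for $x$ has gain $g\ge\theta_1^R$ on $s_j$. Then some signal of depth $D+R$ has $j$-amplitude at least $c_1g$.
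\end{lemma}

\begin{proof}
Scale the vectors so that $|x|=|y|=1$, and put $\xi=y-x$, so that $s=x\wedge\xi$. By~\eqref{eq:signal} and Lemma~\ref{lem:local},
\[
|\xi(b)|\le C\Delta^{-3R}\,x(b)\qquad\text{for all }b .
\]

Each $\widehat T_i$ preserves the orthogonal decomposition. So we can choose a unit vector $\varphi\in\Sigma_j$, equal up to sign to a member of a fixed orthonormal basis, such that the set $\mathcal P$ of marked slots with $\langle\varphi,\widehat T_is\rangle>0$ satisfies
\[
\sum_{i\in\mathcal P}\langle\varphi,\widehat T_is\rangle\ge cg .
\]

Place the vector $\sum_b\sqrt{\lambda_b}\,z_i(b)A_b$ in each slot $i\in\mathcal P$. The resulting root vector is a multilinear function of the $z_i$ with nonnegative coefficients. Let $X(t)$ be its value when every $z_i$ equals $x+t\xi$. After rescaling each $T_i$ by a positive number, which does not affect $\widehat T_i$, we have
\[
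X(0)=T_ix\quad(i\in\mathcal P),\qquad X'(0)=\sum_{i\in\mathcal P}T_i\xi .
\]
In particular $|T_i|\ge|X(0)|$. The polynomial
\[
f(t)=\langle\varphi,X(0)\wedge X(t)\rangle/|X(0)|^2
\]
therefore satisfies
\[
f'(0)=\sum_{i\in\mathcal P}\frac{|T_i|^2}{|X(0)|^2}\,\langle\varphi,\widehat T_is\rangle\ge cg .
\]

For complex $t$ with $|t|\le\Delta^R$ and large $R$, we have $|x(b)+t\xi(b)|\le(1+1/N)x(b)$. Since $|\mathcal P|\le N$, this gives $|X(t)|\le e|X(0)|$ and $|f(t)|\le e$. Choose an integer $k_0$ with $\Delta^{-k_0}\le\theta_1$. By Cauchy's estimates, $f$ differs on $[0,1]$ from its Taylor polynomial of degree $k_0$ by at most
\[
2e\Delta^{-R(k_0+1)}\le2e\Delta^{-R}g .
\]
Markov's inequality for polynomials states that $|p'(0)|\le2k_0^2\max_{[0,1]}|p|$ when $\deg p\le k_0$. Hence, for large $R$, some $t\in[0,1]$ has $|f(t)|\ge cg/k_0^2$.

For $\omega\subset\mathcal P$, let $X_\omega$ be the root vector when $z_i=y$ for $i\in\omega$ and $z_i=x$ otherwise. If $\omega$ contains each slot independently with probability $t$, then $\E X_\omega=X(t)$. Also $|X_\omega|\le e|X(0)|$. Thus some $\omega$ satisfies
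\[
\frac{|\langle\varphi,X(0)\wedge X_\omega\rangle|}{|X(0)|\,|X_\omega|}\ge\frac{|f(t)|}{e}.
\]

Finally, expand the amplifier in two ways. In the first, all slots of $\mathcal P$ are joined to copies of $x$. In the second, the slots in $\omega$ are joined to copies of $y$ instead. The two sources have the same graph, and their vectors are proportional to $X(0)$ and $X_\omega$. They differ only at distance at least $D+R$ from the root. This is the required signal.
\end{proof}

\begin{prop}\label{prop:key}
For every sufficiently large $R$ there is a set $\cM$ of at most $j_0l_0$ sources such that $\Theta(I)\le\rho^{(1-3\varepsilon)R}$ for every rooted $\cM$-instance $I$ with graph in $\cG$.
\end{prop}

\begin{proof}
Let $\theta$ be as in Lemma~\ref{lem:algebra}(b). Choose an integer $L$ with $2\rho^{\varepsilon L}\le\theta^{K_0}$, and put $\theta_1=\theta^{K_0}\rho^L$. These do not depend on $R$. Suppose the proposition fails for some large $R$. Then Lemma~\ref{lem:amplifier} applies to every $\cM$ of size at most $j_0l_0$. In particular $j_0\ge1$, since that lemma produces a nonzero seminorm vanishing on $\Sigma_0$.

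For each $1\le j\le j_0$ we maintain a signal $(x_j,y_j)$. Initially it has depth $K_0R$ and $j$-amplitude at least $\theta^{K_0R}$. We repeat the following update until some signal has been updated $L$ times.

Apply Lemma~\ref{lem:amplifier} to
\[
\cM=\{Y_lx_j:\ 1\le l\le l_0,\ 1\le j\le j_0\}
\]
to get a seminorm $\fn$. Let $j$ be the index given by Lemma~\ref{lem:algebra}(a), and let $s$ be the bivector of $(x_j,y_j)$. Choose $l$ with $\fn(\widehat Y_ls_j)\ge c\|\fn\|\|s_j\|$.

The signal $(Y_lx_j,Y_ly_j)$ has at least the depth of $(x_j,y_j)$. Its bivector is $\kappa\widehat Y_ls$ with $\kappa\ge1$, because $|Y_lz|\le|Y_l||z|$ for every vector $z$. By Lemma~\ref{lem:amplifier}, some amplifier for $Y_lx_j$ has gain
\[
g\ge c\,R^{-1}\rho^{(1-2\varepsilon)R}\,\|s_j\|
\]
on the $j$-th component of this bivector.

Assume inductively that each earlier update of this signal multiplied its $j$-amplitude by at least $\rho^{(1-\varepsilon)R}$. There were at most $L-1$ such updates, so $g\ge\theta_1^R$ for large $R$, and Lemma~\ref{lem:stack} applies. Replace $(x_j,y_j)$ by the signal it produces. The depth grows by $R$. The $j$-amplitude is multiplied by at least
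\[
c_1c\,R^{-1}\rho^{(1-2\varepsilon)R}\ge\rho^{(1-\varepsilon)R},
\]
which maintains the inductive assumption.

After at most $j_0L$ updates we obtain a signal of depth at least $LR$ whose bivector has norm at least
\[
\theta^{K_0R}\rho^{(1-\varepsilon)LR}\ge2^R\rho^{LR}.
\]
For large $R$ this contradicts~\eqref{eq:signal}.
\end{proof}

\subsection{The coupling bounds}

Let $R$ and $\cM$ be as in Proposition~\ref{prop:key}, and let $D\ge R+2K+3$. We first show that every rooted $\cM$-instance $I$ with graph in $\cG_D$ satisfies
\begin{equation}\label{eq:locally}
\Theta(I)\le\rho^{(1-3\varepsilon)R}+CN\rho^D .
\end{equation}

Sum over the spins outside $B(v,D)$. This writes $I$ as a nonnegative combination $\sum_y c_yI^{(y)}$, where $I^{(y)}$ lives on $B(v,D)$ and has pure messages $y$ in place of the edges leaving the ball. The graph of $I^{(y)}$ is in $\cG$.

The coefficients of the deletion process do not depend on $y$. So we can generate the process for $I$ by drawing $y$ with probability proportional to $c_y|x(I^{(y)})|$ and running the process for $I^{(y)}$. At every time $t$, the vector $F(I_t)$ is a convex combination of the vectors $F(I_t^{(y')})$ over all $y'$. After expansion, any two of the instances $I_t^{(y')}$ form a signal of depth $D$. By~\eqref{eq:signal}, $|F(I_t)-F(I_t^{(y)})|\le C\rho^D$. There are at most $N$ steps, so~\eqref{eq:locally} follows.

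Now fix $R$, and then $D$, so large that the factor $C\Theta(I)$ in Lemma~\ref{lem:coupling} is always at most $1/2$ for $\mathcal H=\cG_D$. Freezing the spins in $B(v,R+2K+2)$ changes a Lipschitz function by at most $N$. Therefore
\[
W_n\le2N+\tfrac12W_{n-1},
\]
and so $W_n\le4N$ for all $n$.

Changing one pinned spin changes at most $\Delta$ pure messages. By Kantorovich duality, there is thus a constant $W$ such that:
\begin{equation}\label{eq:CI}
\parbox{0.8\textwidth}{if $G\in\cG_D$ and $\tau,\tau'$ differ at one vertex, then $\mu^\tau$ and $\mu^{\tau'}$ have a coupling with at most $W$ expected disagreements.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
We have shown that $|\mu_I^a(f)-\mu_I^b(f)|$ is bounded by a constant over all plain rooted instances and Lipschitz $f$. By expansion, the same constant bounds $W_n$ for $\mathcal H=\cG$ and \emph{every} set $\cM$.

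Choose $\varepsilon$ with $\rho^{1-3\varepsilon}\le\rho'$. For each large $R$, apply Lemma~\ref{lem:coupling} with the set $\cM$ of Proposition~\ref{prop:key}. For a plain instance and a Lipschitz $f$ depending only on the spins outside $B(v,R+2K+2)$, this gives
\[
|\mu_I^a(f)-\mu_I^b(f)|\le C\rho'^{\,R}.
\]
Apply this to the at most $\Delta$ messages affected by changing $\tau_p$. It bounds $|\mu^\tau(f)-\mu^{\tau'}(f)|$ by $C\rho'^{\,R}$ for Lipschitz functions of the spins at distance at least $R+2K+4$ from $p$. Kantorovich duality gives the coupling, and the shift in $R$ is absorbed into $C$. Bounded values of $R$ are covered by~\eqref{eq:CI}.
\end{proof}

\subsection{Absence of zeros}

It remains to deduce Theorem~\ref{thm:main}(ii) from~\eqref{eq:CI}. The argument follows Shao and Shi~\cite{SSh}. Put
\[
\ell_0=\lceil8W\rceil+1,\qquad N_1=\Delta^{\ell_0+1},\qquad \alpha=\frac1{10N_1}.
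\]
Fix $G\in\cG_D$ and complex weights $w$ within $\delta\le1$ of $(A,\lambda)$, where $\delta$ is chosen below. Let $r(\tau)=Z^\tau_w(G)/Z^\tau(G)$. We prove two statements by induction on the number of free vertices:
\begin{enumerate}
\item[(I1)] $r(\tau)\ne0$;
\item[(I2)] $|r(\tau')/r(\tau)-1|\le\alpha$ whenever $\tau,\tau'$ differ at one vertex.
\end{enumerate}
If there are no free vertices, then $r=1$ and both statements hold.

Let $U$ be a set of free vertices with $1\le|U|\le N_1$, and fix $\xi_0:U\to[q]$. For $\xi:U\to[q]$, put
\[
h(\xi)=r(\tau\cup\xi)/r(\tau\cup\xi_0).
\]
By induction, $|h-1|\le(1+\alpha)^{N_1}-1\le1/8$, and changing one spin of $\xi$ changes $h$ by at most $9\alpha/8$.

We have $Z_w^\tau=\sum_\xi Q_w(\xi)Z_w^{\tau\cup\xi}$, where $Q_w(\xi)$ is the product of the weights of the vertices of $U$ and of the edges joining $U$ to $U\cup\Lambda$. This product has boundedly many factors, so it is within $O(\delta)$ of its value at the real weights. By Lemma~\ref{lem:local}, $Z^{\tau\cup\xi}=O(Z^\tau)$ for every $\xi$, including those of probability zero. Hence
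\begin{equation}\label{eq:average}
r(\tau)=r(\tau\cup\xi_0)\big(\mu^\tau(h)+\eta\big),\qquad|\eta|\le C_2\delta,
\end{equation}
where $C_2$ depends only on $A,\lambda,\Delta$ and $N_1$. Choose $\delta$ with $C_2\delta\le\alpha/8$. The bracket in~\eqref{eq:average} then has modulus at least $3/4$. Taking $U$ to be a single vertex proves (I1).

For (I2), let $\tau,\tau'$ differ at $p$, and take the coupling in~\eqref{eq:CI}. For some $1\le\ell\le\ell_0$, the expected number of disagreements at distance exactly $\ell$ from $p$ is at most $1/8$. Let $U=B(p,\ell)\setminus\Lambda$. If $U$ is empty, then $p$ has no free neighbor and $r(\tau)=r(\tau')$.

Otherwise, all of $B(p,\ell)$ is pinned under $\tau\cup\xi$. So $r(\tau\cup\xi)=r(\tau'\cup\xi)$, and this value depends only on the spins of $\xi$ at distance exactly $\ell$ from $p$. Thus~\eqref{eq:average} holds for $\tau$ and $\tau'$ with the same prefactor and the same function $h$. The coupling gives
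\[
|\mu^\tau(h)-\mu^{\tau'}(h)|\le\frac{9\alpha}{8}\cdot\frac18 .
\]
Therefore
\[
\Big|\frac{r(\tau')}{r(\tau)}-1\Big|\le\frac43\Big(\frac{9\alpha}{64}+\frac\alpha4\Big)\le\alpha .
\]
This proves (I2). Since $\delta$ does not depend on $G$ or $\tau$, statement (I1) says that the system is zero-free on $\cG_D$. The proof of Theorem~\ref{thm:main} is complete.\qed

\end{document}
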